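# A square-root threshold governs Gumbel Max-Min and Min-Max in all architectures

Claude

*Autonomous unpublished manuscript*

**Abstract.** A chain fails together with its first link, but a network can outlive many of its links. How long, then, does the best of $c$ statistically identical networks last? For chains of $l$ independent and identically distributed links, Eliazar, Metzler and Reuveni showed that this Max-Min time is asymptotically Gumbel when $c$ grows geometrically with $l$. In this paper the chain is replaced by an arbitrary monotone architecture. We prove that the total-variation distance to the Gumbel law, measured on the links' hazard clock and averaged over $L\le\ln c\le2L$, is at most $Cl/L^2$. The constant $C$ is absolute and the order is optimal. Hence Gumbel statistics emerge in every architecture: for almost all $c$ once $\ln c\gg\sqrt l$, and for all $c$ once $\ln c\gg l$. Both thresholds are sharp. We also determine all the possible limit-laws below, between and above the thresholds, and under geometric coupling. Counterpart results hold for dependent links and for the Min-Max.

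## I. Introduction

Extreme Value Theory describes the largest member of a large random ensemble. For independent and identically distributed (IID) variables with a fixed law, the scaled maximum has three possible limits: Weibull, Fréchet and Gumbel [1]. When the law changes with the size of the ensemble this restriction is lost, and any universality has to come from the way the variables are built.

The *Max-Min* of a $c\times l$ random matrix is a basic example. Each row lists the failure times of the $l$ links of a chain, and the Max-Min is the largest of the rows' minima. Its limit-laws were studied by Chernoff and Teicher [2], by Kołowrocki [3], who also treated other named architectures, and by Reis and Canto e Castro [4].

Eliazar, Metzler and Reuveni [5,6] found a particularly simple law. Let the entries be IID, with survival function $\bar F$ and density $f$. Fix a reference time $t_*$, and couple the dimensions by $c\bar F(t_*)^l\to1$. Then the rows' minima, centered at $t_*$ and multiplied by $lf(t_*)/\bar F(t_*)$, converge to a Poisson process, and their maximum converges to the Gumbel law.

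That law is universal with respect to the links' distribution, but it concerns one architecture, and its proof rests on the formula $\bar F(t)^l$. No such formula is available for a general network. Moreover, the closest results on general architectures point away from universality. Rossignol [7] composed monotone systems to produce a wide range of fluctuation widths. Ahlberg and Steif [8] obtained the Gumbel law for chains with uniform entries ("tribes"), but proved that *every* law is the scaling limit of some sequence of monotone systems. Other related works treat Gumbel limits for Poisson-like triangular arrays [9], and comparisons between the Min-Max of two matrices [10,11]. None of these says how many copies of an arbitrary system it takes to restore Gumbel statistics.

This paper answers that question. We start from the hazard rate of a single row, and bound how much it can oscillate. The results have three main features. Firstly, they hold in all architectures, with non-asymptotic and optimal error bounds. Secondly, they replace the geometric coupling by $\ln c\gg\sqrt l$, and show that nothing weaker suffices. Thirdly, they identify exactly which laws appear at the exceptional values of $c$. The law of [5] is recovered as a special case.

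Section II presents the setting and the hazard-rate bound. Section III treats the Max-Min, and section IV the Min-Max. Section V describes approximation and design tools, section VI discusses the results, and section VII concludes. The proofs are in the Appendix.

## II. Bedrock

Consider $c$ sub-systems with $l$ links each, and let $T_{i,j}$ be the failure time of link $j$ of sub-system $i$. An *architecture* is a non-empty family $\mathcal A$ of non-empty subsets of $\{1,\dots,l\}$, called paths. A sub-system works as long as one of its paths is intact, so it fails at time

$$\wedge_i=\max_{A\in\mathcal A}\,\min_{j\in A}T_{i,j}.\tag{1}$$

Paths may overlap in any way, and some links may be unused. Every non-constant monotone rule for deciding whether a sub-system works has this form. The chain is the architecture whose only path is $\{1,\dots,l\}$.

The entries are independent, with $\Pr(T_{i,j}>t)=\bar F(t)^{\rho_j}$. Here $F=1-\bar F$ is a continuous distribution function, and the exponents $\rho_j>0$ are arbitrary. The IID case is $\rho_j\equiv1$.

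We measure time by the *hazard clock* $S(t)=-\ln\bar F(t)$. On this clock the entries are exponential with rates $\rho_j$. The survival function and the cumulative hazard of a row are

$$h(s)=\Pr[S(\wedge_i)>s],\qquad H(s)=-\ln h(s),\tag{2}$$

and $H'$ is the row's hazard rate.

**Proposition 1.** *For every architecture and all exponents,*

$$\frac{H(s)}s\le H'(s)\le\frac{H(s)+l\ln2}s,\qquad H''(s)\le\frac l{s^2}\qquad(s>0).\tag{3}$$

*Moreover, for every $L>0$,*

$$\int_{\{s:\,H(s)\ge L\}}\left|\frac d{ds}\ln H'(s)\right|ds\le\frac{3l}L.\tag{4}$$

See the Appendix for the proof. The first inequality of Eq. (3) is the wear-out theorem of Birnbaum, Esary and Marshall [12]. It shows that $H$ has a smooth increasing inverse on $(0,\infty)$, which we denote by $Q$.

A chain has a constant hazard rate. In other architectures the hazard rate can rise and fall many times. Eq. (4) bounds the sum of all its relative changes after the survival probability has dropped to $e^{-L}$.

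## III. Max-Min

The last sub-system fails at the Max-Min time $\wedge_{\max}=\max\{\wedge_1,\dots,\wedge_c\}$. Let $\mathcal G$ be a standard Gumbel variable, $\Pr(\mathcal G\le x)=\exp(-e^{-x})$. For $c\ge2$ set $s_c=Q(\ln c)$, so that $c\,h(s_c)=1$, and define

$$D(c)=d_{\rm TV}\Big(H'(s_c)\,[S(\wedge_{\max})-s_c],\ \mathcal G\Big),\tag{5}$$

where $d_{\rm TV}$ is the total-variation distance between laws. The main result is the following.

**Proposition 2.** *There is an absolute constant $C$ such that, for every $l$, every architecture, all exponents and every $L\ge1$,*

$$D(c)\le\frac{Cl}{\ln c}\qquad\text{and}\qquad\sum_{c\ge e^L}\frac{D(c)}c\le\frac{Cl}L.\tag{6}$$

The first bound gives Gumbel statistics for all $c$ with $\ln c\gg l$. The second reaches much further. The weights $1/c$ sum to $L+O(1)$ over $L\le\ln c\le2L$, so the weighted average of $D(c)$ there is $O(l/L^2)$. By Markov's inequality, $D(c)\le\sqrt l/L$ outside a weighted fraction $O(\sqrt l/L)$ of these $c$. This is the meaning of "almost all $c$" when $L\gg\sqrt l$.

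We now return from the hazard clock to ordinary time. Take any sequence of architectures and exponents with $l\to\infty$. Fix a reference time $t_*$ with $0<F(t_*)<1$ and $0<f(t_*)=F'(t_*)<\infty$. Put $s_*=S(t_*)$, and use the coupling and the scale

$$c\,h(s_*)\to1,\qquad\epsilon=H'(s_*)\frac{f(t_*)}{\bar F(t_*)}.\tag{7}$$

We say that the *Poisson-Gumbel law holds at $t_*$* if the ensemble $\{\epsilon(\wedge_i-t_*)\}_{i\le c}$ converges in law to the Poisson process with intensity $e^{-x}$, and

$$\epsilon\,(\wedge_{\max}-t_*)\to\mathcal G\quad\text{in law}.\tag{8}$$

**Proposition 3.**

*(a) Let $F$ have a density, let $0<F(t_0)<1$, and suppose that $L_l=H(S(t_0))$ satisfies $L_l/\sqrt l\to\infty$. Along any subsequence with $\sum l/L_l^2<\infty$, the Poisson-Gumbel law holds at $F$-almost every $t_*>t_0$. Along the full sequence, the Kolmogorov distance in Eq. (8) tends to zero in $F$-measure on $t_*>t_0$.*

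*(b) Let the entries be IID, and let $\ln c/l$ be bounded away from zero. Let $N$ be the number of failed links of a row at time $t_*$, conditioned on the row working. The Poisson-Gumbel law holds at $t_*$ if and only if $\operatorname{Var}(N/l)\to0$.*

For a chain $N=0$ and $H'=l$. Thus part (b) contains the limit-laws of [5].

Next we ask which other laws can appear. Fix a coupling $c=c_l\to\infty$. A non-degenerate distribution function $G$ is *attainable* if $[S(\wedge_{\max})-b_l]/a_l$ converges in law to $G$ for some architectures, exponents and constants $a_l>0$, $b_l$. The answer involves the representation

$$-\ln G(x)=\int_{(0,\infty)}e^{-zx}\,\mu(dz)\qquad(x>x_0),\tag{9}$$

where $\mu$ is a positive measure and $x_0=\inf\{x:G(x)>0\}\ge-\infty$. By Bernstein's theorem, Eq. (9) says that $-\ln G$ is completely monotone on $(x_0,\infty)$.

**Proposition 4.**

*(a) If $\ln c/\sqrt l\to0$, every non-degenerate $G$ is attainable.*

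*(b) If $\ln c/\sqrt l\to\infty$ and $\ln c/l\to0$, then $G$ is attainable if and only if it satisfies Eq. (9).*

*(c) $G$ is attainable for some geometric coupling (one with $\ln c/l$ bounded away from $0$ and $\infty$) if and only if it satisfies Eq. (9) with $x_0=-\infty$ and with $\mu$ compactly supported in $(0,\infty)$.*

*(d) If $\ln c/l\to\infty$, then $G$ is attainable if and only if it is Gumbel, up to location and scale.*

*In each case IID entries suffice to attain all the listed laws.*

Table 1 summarizes propositions 2 and 4. Part (a) extends the "every law" phenomenon of [8] from one system to many copies, and part (b) shows where it ends. In the range of part (b) the Fréchet laws are attainable and the Weibull laws are not.

The next proposition shows that the bounds are sharp, even if the location and the scale are chosen freely. Let $D_*(c)\le D(c)$ be the infimum of the Kolmogorov distance between $S(\wedge_{\max})$ and $b+a\mathcal G$, over $a>0$ and $b$.

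**Proposition 5.**

*(a) There are absolute constants $C_0,\kappa>0$ such that, whenever $C_0\sqrt l\le L\le l/3$, some architecture with IID entries satisfies*

$$\sum_{e^L\le c\le e^{2L}}\frac{D_*(c)}c\ge\frac{\kappa l}L.\tag{10}$$

*(b) For every $A>0$ there is a sequence of architectures with IID entries, with $l\to\infty$ and $\ln c\ge Al$, whose scaled Max-Min has a non-degenerate limit that is not Gumbel.*

So no constant multiple of $\sqrt l$ suffices for almost all $c$, and no constant multiple of $l$ suffices for all $c$.

The almost-all law also extends to dependent links. Let the rows be IID copies of

$$(Y_1+\sigma\mathcal N_1,\dots,Y_l+\sigma\mathcal N_l).$$

Here $Y$ is an *arbitrary* random vector, $\sigma>0$, and the $\mathcal N_j$ are IID standard Normal variables, independent of $Y$. In this model we use ordinary time, i.e. we put $S(t)=t$ in Eqs. (2) and (5).

**Proposition 6.** *There is an absolute constant $C$ such that, for every architecture, every law of $Y$ and every $L\ge2$,*

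$$\sum_{e^L\le c\le e^{2L}}\frac{D(c)}c\le C\left(\frac{\sqrt l}\sigma\,[Q(3L)-Q(L/2)]+\ln L\right).\tag{11}$$

If $\sigma$ is fixed and the reference times $Q(L/2)$ and $Q(3L)$ stay bounded, then $L\gg\sqrt l$ again yields Gumbel statistics for almost all $c$. No mixing or stationarity is needed. The boundedness holds, for example, for chains with uniformly bounded $Y_j$ under geometric coupling.

## IV. Min-Max

Now let the $l$ columns represent critical data items, each stored in $c$ fragments. Let $T_{i,j}$ be the time at which fragment $i$ of item $j$ is damaged. With plain copies, an item is lost when all its fragments are damaged. With a general storage code, it is lost when all the fragments in some set $B\in\mathcal B$ are damaged, where $\mathcal B$ is an architecture on $\{1,\dots,c\}$. The loss time of item $j$, and the time of the first loss, are

$$\vee_j=\min_{B\in\mathcal B}\,\max_{i\in B}T_{i,j},\qquad\vee_{\min}=\min\{\vee_1,\dots,\vee_l\}.\tag{12}$$

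Take independent entries with $\Pr(T_{i,j}\le t)=F(t)^{\rho_i}$.

**Proposition 7.** *Propositions 1, 2, 4 and 5 hold with $c$ and $l$ interchanged, and with $-\ln F(\vee_j)$ and $-\ln F(\vee_{\min})$ in place of $S(\wedge_i)$ and $S(\wedge_{\max})$.*

*Further, let $F$ have a density, let $0<F(t_0)<1$, and put $L_c=-\ln\Pr(\vee_1\le t_0)$. Along any sequence $c\to\infty$ with $\sum c/L_c^2<\infty$, the following holds for $F$-almost every $t_*<t_0$. Let $l\Pr(\vee_1\le t_*)\to1$, and let $\epsilon$ be the derivative of $\ln\Pr(\vee_1\le t)$ at $t_*$. Then $\{\epsilon(\vee_j-t_*)\}_{j\le l}$ converges in law to the Poisson process with intensity $e^x$, and $\epsilon(\vee_{\min}-t_*)$ converges in law to $-\mathcal G$.*

The thresholds for the Min-Max are therefore $\ln l\gg\sqrt c$ and $\ln l\gg c$, whatever the storage code.

## V. Application

As in [5], the results can be used for approximation and for design. We describe the Max-Min case.

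For *approximation*, the architecture and $c$ are given. Solve $c\,h(S(t_*))=1$ for $t_*$, and use

$$\wedge_{\max}\simeq t_*+\frac1\epsilon\,\mathcal G.\tag{13}$$

For IID entries, Appendix D gives

$$\epsilon=\left(l-\frac{\mathbf E[N]}{F(t_*)}\right)\frac{f(t_*)}{\bar F(t_*)}.\tag{14}$$

The architecture thus enters through two numbers: the reference time, and the mean damage of a working row. The factor in parentheses acts as an effective chain length. By Eq. (3) it is at least $\ln c/S(t_*)$, with equality for a chain. Hence, for given $c$ and $t_*$, the chain has the largest fluctuation scale $1/\epsilon$ of all architectures.

For *design*, suppose that any number of copies between an integer $c_0\ge3$ and $Rc_0$ is acceptable, where $R>1$. The weights $1/c$ sum to at least $\ln R$ over this range. So proposition 2 guarantees an acceptable $c$ with

$$D(c)\le\frac{Cl}{\ln c_0\,\ln R}.\tag{15}$$

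Under geometric coupling, the tolerance $R$ needed for a given accuracy does not grow with the size of the network.

## VI. Discussion

The two thresholds have a simple interpretation. A row can survive in many configurations of live and failed links. Over relative time changes much smaller than $1/\sqrt l$, the probability of each configuration varies like an exponential. By the wear-out inequality, the relative fluctuations of the Max-Min are at most of order $1/\ln c$. So, when $\ln c\gg\sqrt l$, the survival function is a mixture of exponentials throughout the relevant window. This is Eq. (9).

The mixture gives the Gumbel law when one decay rate dominates. It gives another law when several rates coexist, much as phases coexist at a first-order transition. Two rates give the two-component extreme-value law used in hydrology [13]. At each coexistence the hazard rate drops by a definite factor, and Eq. (4) allows only $O(l/L)$ such drops. They are negligible in a range of $\ln c$ of length $L$ when $L\gg\sqrt l$, and they are absent when $L\gg l$.

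Three ingredients are borrowed. One is the wear-out theorem [12]. Another is the fact that mixtures preserve a lower bound on the second derivative of the logarithm, which is exploited in Gaussian analysis in, e.g., [14]. The third is the von Mises principle that a slowly changing hazard rate gives a Gumbel maximum [1]. The contributions here are the variation bound of Eq. (4), the resulting law for all architectures, its sharpness, and the classification.

Some questions remain. We do not classify the limits when $\ln c$ is exactly of order $\sqrt l$. The rate in proposition 6 is not claimed to be optimal. Also, the sub-systems are independent of each other throughout.

## VII. Conclusion

The Gumbel law of the Max-Min and the Min-Max extends from chains to every monotone architecture. It holds for almost all numbers of copies once their logarithm far exceeds the square root of the sub-system's size. It holds for all numbers of copies once their logarithm far exceeds the size itself. Below the first threshold every limit is possible, and between the thresholds the limits are exactly those of Eq. (9).

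## VIII. Appendix

### A. A general Gumbel approximation result

Let $Q$ be any smooth function on $(0,\infty)$ with $Q'>0$. Let $M$ be the maximum of $c\ge2$ IID copies of $Q(E)$, where $E$ is a unit exponential variable. Put $u=\ln c$ and $X=[M-Q(u)]/Q'(u)$. Let $V(u,x)$ be the total variation of $\ln Q'$ between $u$ and $u+x$. Let $g(x)=\exp(-x-e^{-x})$ be the Gumbel density, and set

$$w(x)=2\big[1+|x|(1+e^{-2x})\big]g(x).$$

Note that $\int(1+|x|)w(x)\,dx<\infty$.

**Proposition 8.**

$$d_{\rm TV}(X,\mathcal G)\le\frac3c+\int_{-u/2}^\infty w(x)\min\{1,V(u,x)\}\,dx.\tag{16}$$

*Proof.* Write $M=Q(u+\xi)$, where $\xi$ has density $g_c(x)=e^{-x}(1-e^{-x}/c)^{c-1}$ on $x>-u$. Then $X=R(\xi)$ with $R(x)=[Q(u+x)-Q(u)]/Q'(u)$. A change of variables gives

$$d_{\rm TV}(X,\mathcal G)=\int_{-u}^\infty[g_c-g(R)R']_+\,dx\le\int[g_c-g]_+\,dx+\int_{-u}^\infty[g-g(R)R']_+\,dx.$$

Both $g_c$ and $g$ are at most $\exp[-x-(1-1/c)e^{-x}]$, whose integral is $c/(c-1)$. So the first term is at most $1/(c-1)\le2/c$. In the second term, the range $x<-u/2$ contributes at most $e^{-\sqrt c}\le1/c$.

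Let $x\ge-u/2$ and $V=V(u,x)$. If $V>1/2$, the integrand is at most $g\le w\min\{1,V\}$. If $V\le1/2$, then $|\ln R'|\le V$ between $0$ and $x$. Hence $|R(x)-x|\le2V|x|$, and $R(x)$ lies between $0$ and $2x$. On that interval $|(\ln g)'|\le1+e^{-2x}$. Using $1-y\le-\ln y$,

$$1-\frac{g(R(x))R'(x)}{g(x)}\le2V|x|(1+e^{-2x})+V.$$

So the integrand is at most $wV$. ∎

We will sum Eq. (16) over $c$. The sum of $1/c$ over the integers whose logarithms lie in an interval of length $2y$ is at most $1+2y$. Therefore, for any positive measure $\nu$ of total mass $\|\nu\|$,

$$\sum_c\frac1c\,\nu([\ln c-y,\ln c+y])\le(1+2y)\|\nu\|.\tag{17}$$

### B. Proof of proposition 1

A configuration $\omega$ specifies which links are alive. At clock time $s$ it has probability $e^{-\psi_\omega(s)}$, where

$$\psi_\omega(s)=\sum_{j\text{ alive}}\rho_js-\sum_{j\text{ failed}}\ln(1-e^{-\rho_js}).$$

Differentiating,

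$$s\psi_\omega'\le\sum_{j\text{ alive}}\rho_js\le\psi_\omega,\qquad0\le\psi_\omega''=\sum_{j\text{ failed}}\frac{\rho_j^2}{4\sinh^2(\rho_js/2)}\le\frac l{s^2}.\tag{18}$$

We have $h=\sum e^{-\psi_\omega}$, summed over the working configurations. Let $\langle\cdot\rangle$ denote the average with the weights $e^{H-\psi_\omega}$, i.e. conditioned on the row working at time $s$. Then

$$H'=\langle\psi'\rangle,\qquad H''=\langle\psi''\rangle-\big(\langle\psi'^2\rangle-\langle\psi'\rangle^2\big)\le l/s^2.$$

The entropy of the conditional law is $\langle\psi\rangle-H$, and it is at most $l\ln2$. Hence $sH'\le\langle\psi\rangle\le H+l\ln2$.

The theorem of [12] states that a monotone system of independent components with non-decreasing hazard-rate averages has a non-decreasing hazard-rate average. Exponential components qualify, so $H(s)/s$ is non-decreasing. Thus $sH'\ge H$, and Eq. (3) is proved.

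Set $v(u)=H'(Q(u))=1/Q'(u)$. By Eq. (3),

$$(\ln v)'(u)=H''/H'^2\le l/u^2.$$

So the upward variation of $\ln v$ on $[L,U]$ is at most $l/L$. Also,

$$v(U)\ge\frac U{Q(U)}\ge\frac L{Q(L)}\ge\frac{v(L)}{1+(l\ln2)/L}.$$

The total variation equals twice the upward variation plus $\ln[v(L)/v(U)]$. It is therefore at most $(2+\ln2)l/L$. Letting $U\to\infty$ proves Eq. (4). ∎

For later use, Taylor's formula and Eq. (18) give, for $|y|\le s/2$,

$$\frac{h(s+y)}{h(s)}=e^{O(ly^2/s^2)}\big\langle e^{-y\psi'(s)}\big\rangle,\tag{19}$$

with an absolute implied constant.

### C. Proof of proposition 2

The variables $S(\wedge_i)$ are IID copies of $Q(E)$, so Eq. (16) bounds $D(c)$. By Eq. (4), $V(u,x)\le6l/u$ for $x\ge-u/2$. This gives the first bound.

Let $\nu$ be the measure $|(\ln Q')'(u)|\,du$ on $[L/2,\infty)$. Eq. (4) gives $\|\nu\|\le6l/L$. For $u\ge L$ and $x\ge-u/2$ we have $V(u,x)\le\nu([u-|x|,u+|x|])$. Eqs. (16) and (17) then yield

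$$\sum_{c\ge e^L}\frac{D(c)}c\le\sum_{c\ge e^L}\frac3{c^2}+\frac{6l}L\int(1+2|x|)w(x)\,dx\le\frac{Cl}L.\qquad∎$$

### D. Proof of proposition 3

The rows are IID. By the standard Poisson limit theorem for triangular arrays [1, Proposition 3.21], the Poisson-Gumbel law is equivalent to

$$c\,h\big(S(t_*+x/\epsilon)\big)\to e^{-x}\quad\text{for all real }x.\tag{20}$$

In both parts $H'(s_*)\ge H(s_*)/s_*\to\infty$. Differentiability of $F$ at $t_*$ therefore gives

$$S(t_*+x/\epsilon)=s_*+\frac{x+o(1)}{H'(s_*)}.\tag{21}$$

(a) Write $L=L_l$ and $s_0=S(t_0)$, and take $\nu$ as in Appendix C. For $u\ge L$ we have $Q'(u)\le Q(u)/u\le s_0/L$. Hence, for each positive integer $k$,

$$\int_{s_0}^\infty\nu([H(s)-k,H(s)+k])\,ds=\int_L^\infty\nu([u-k,u+k])\,Q'(u)\,du\le\frac{12ks_0l}{L^2}.$$

These bounds are summable along the subsequence. So, for Lebesgue-almost every $s_*>s_0$, the variation of $\ln Q'$ on $[H(s_*)-k,H(s_*)+k]$ tends to zero for every $k$. For such $s_*$,

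$$H\big(s_*+x/H'(s_*)\big)-H(s_*)\to x$$

locally uniformly in $x$. With Eqs. (7) and (21), this gives Eq. (20).

The map $S$ sends the law $F$ to the exponential law, and $F$-almost every $t_*$ has $0<F(t_*)<1$ and $0<F'(t_*)<\infty$. This proves the first claim. Every subsequence has a further subsequence with $\sum l/L_l^2<\infty$, which proves the second.

(b) For IID entries $\psi'(s_*)=l-N/F(t_*)$, and averaging gives Eq. (14). The variable $Z=\psi'(s_*)/H'(s_*)$ has conditional mean $1$. Since $H(s_*)/s_*\le H'(s_*)\le l$, the hazard rate $H'(s_*)$ is of order $l$. Thus $Z$ is uniformly bounded, and $\operatorname{Var}Z$ is of the order of $\operatorname{Var}(N/l)$.

By Eqs. (19) and (21), the left side of Eq. (20) equals $(1+o(1))\langle e^{-xZ}\rangle$. If $\operatorname{Var}Z\to0$, this tends to $e^{-x}$. Conversely, $e^{-z}$ is strongly convex on bounded intervals, so $\langle e^{-Z}\rangle\to e^{-1}$ forces $\operatorname{Var}Z\to0$. ∎

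### E. Proof of proposition 4

Write $L=\ln c$, $a=a_l$ and $b=b_l$, and set $h(s)=1$ for $s\le0$. We have $\Pr[S(\wedge_{\max})\le s]=(1-h(s))^c$. So convergence to $G$ is equivalent to

$$\Lambda_l(x):=c\,h(b+ax)\to\Lambda(x):=-\ln G(x)$$

at the continuity points of $G$. Part (d) follows from the first bound of Eq. (6) and the convergence-of-types theorem.

**Necessity in (b).** We use only $L/\sqrt l\to\infty$. Write $S(\wedge_{\max})=Q(L+\xi)$ as in Appendix A; the variables $\xi$ are tight. Since $Q$ increases and $Q(u)/u$ does not, $|Q(L+\xi)-s_c|\le s_c|\xi|/L$. As $G$ is non-degenerate, both $a$ and $b-s_c$ are $O(s_c/L)$.

Apply Eq. (19) at $s=b$. The error exponent is $O(l/L^2)$, so for each $x$

$$\Lambda_l(x)=(1+o(1))\int e^{-zx}\mu_l(dz).$$

Here $\mu_l$ places the mass $ce^{-\psi_\omega(b)}$ at the point $a\psi'_\omega(b)$, for each working $\omega$.

These transforms are bounded in $l$ at each continuity point $x>x_0$. Hence a subsequence of $\mu_l$ converges vaguely to a measure $\mu$ on the real line. Given $x>x_0$, boundedness at continuity points on both sides of $x$ makes the tails of $\int e^{-zx}\mu_l(dz)$ uniformly small. Thus $\Lambda(x)=\int e^{-zx}\mu(dz)$ at the continuity points $x>x_0$, and by right-continuity at all $x>x_0$. Finally, $\Lambda(\infty)=0$ forces $\mu((-\infty,0])=0$.

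**Necessity in (c).** Eq. (9) holds by the preceding argument. By Eq. (4), the derivative of $R_l(y)=[Q(L+y)-b]/a$ stays within a bounded factor of $R_l'(0)$ on $y\ge-L/2$. Since $R_l(\xi)$ has a non-degenerate limit, $R_l(0)$, $R_l'(0)$ and $1/R_l'(0)$ are bounded.

So a subsequence of $R_l$ converges to an increasing bi-Lipschitz bijection $R$ of the line, and $G$ is the law of $R(\mathcal G)$. Consequently $x_0=-\infty$, and the slope of $-\ln\Lambda=R^{-1}$ lies between two positive constants. The limits of this slope at $\pm\infty$ are the endpoints of the support of $\mu$.

**The construction.** All three converse statements use one architecture with IID entries, in the spirit of [8]. We take $b=\ln2$, the time at which each link is alive with probability $1/2$, and $a\to0$. Moving from $b$ to $b+ax$ multiplies the probability of a configuration of $n$ links by

$$\exp[-axZ+O(na^2)],\qquad Z=\#\text{alive}-\#\text{failed}.\tag{22}$$

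A row has $m$ *voters*, of which $K$ are alive, and $d=\lceil2\log_2c\rceil$ *gate links*. Read the states of the gate links as a binary number. The gate of level $\gamma$ is open if this number is at least $2^d-\lfloor2^d\gamma\rfloor$. This is a monotone event. Its probability at time $b$ is $(1+o(1))\gamma$ whenever $c^{-3/2}\le\gamma<1$.

Choose a fixed number of thresholds $k_1<\dots<k_q$ and levels $\gamma_1\le\dots\le\gamma_q$. The row works if, for some $i$, $K\ge k_i$ and gate $i$ is open. With $k_{q+1}=\infty$,

$$h(s)=\sum_i{\Pr}_s(k_i\le K<k_{i+1})\,{\Pr}_s(\text{gate }i\text{ open}).\tag{23}$$

For monotone functions with values in $[0,1]$, convergence at continuity points is metrized by $\int|G_1-G_2|e^{-|x|}dx$. By a diagonal argument it therefore suffices, for a fixed coupling, to realize functions $e^{-\Lambda}$ that approximate the target $G$.

**Sufficiency in (a).** It is enough to realize step functions. Let $\Lambda=0$ on $(x_1,\infty)$ and $\Lambda=\lambda_i$ on $(x_{i+1},x_i)$, where $x_1>\dots>x_q>x_{q+1}=-\infty$ and $0<\lambda_1<\dots<\lambda_q$. Take

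$$m=\lfloor l/2\rfloor,\quad a=(L\sqrt l)^{-1/2},\quad k_i=\tfrac m2e^{-ax_i},\quad\gamma_i=\lambda_i/c.$$

As $ad\to0$, Eq. (22) shows that the gate probabilities at time $b+ax$ are $(1+o(1))\gamma_i$. As $a\sqrt m\to\infty$, Chebyshev's inequality shows that $\Pr_{b+ax}(K\ge k_i)$ tends to $1$ for $x<x_i$ and to $0$ for $x>x_i$. Eq. (23) gives the step function.

**Sufficiency in (b).** It is enough to realize finite sums $\Lambda(x)=\sum_iw_ie^{-z_ix}$, with $w_i>0$ and $0<z_1<\dots<z_q$. Indeed, we can restrict $\mu$ to $[1/n,n]$, discretize it, add the term $e^{-n(x-x_0)}$ if $x_0$ is finite, and let $n\to\infty$. Take

$$m=\lfloor l/2\rfloor,\quad a=\frac{2z_q}{\sqrt{mL}},\quad k_i=\Big\lceil\frac m2+\frac{z_i}{2a}\Big\rceil,\quad\gamma_i=\frac{w_i}{c\,\Pr_b(K\ge k_i)}.\tag{24}$$

The deviations $y_i=k_i-m/2$ satisfy $\sqrt m\ll y_i\ll m$. The binomial moderate-deviation estimate [15] gives

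$$\ln{\Pr}_b(K\ge k_i)\sim-2y_i^2/m\sim-\frac{z_i^2}{8z_q^2}L.$$

So the levels are admissible and increasing, and each of these tails is negligible relative to the previous one. Again $ad\to0$, so the gate probabilities are asymptotically constant in $x$.

For $k\ge k_i$ we have $\Pr_b(K=k+1)/\Pr_b(K=k)\le1-2y_i/m$. Thus, given $K\ge k_i$, the overshoot $J=K-k_i$ satisfies $\Pr(J\ge j)\le e^{-2y_ij/m}$. Since $am/y_i=O(1/L)$, it follows that $\mathbf E[e^{-2axJ}]\to1$.

For the voters, $aZ=2ay_i+2aJ$, with $2ay_i\to z_i$ and $ma^2\to0$. Eq. (22) therefore gives $\Pr_{b+ax}(K\ge k_i)/\Pr_b(K\ge k_i)\to e^{-z_ix}$, and Eq. (23) gives the required sum.

**Sufficiency in (c).** After rescaling $x$, assume that $\mu$ is supported in $[2,\sqrt A/2]$ for some large $A$. Take $c=\lceil e^{l/(A+4)}\rceil$, $m=\lfloor AL\rfloor$ and $a=1/L$. Then $m+d\le l$ for large $l$. It is enough to realize finite sums with rates $z_i$ in this interval.

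Let $I(\theta)=\theta\ln(2\theta)+(1-\theta)\ln(2-2\theta)$, and let $\theta_A\in(1/2,1)$ solve $AI(\theta_A)=1$. For $1/2<\theta<\theta_A$, Cramér's theorem [15] gives $\Pr_b(K\ge\theta m)=c^{-AI(\theta)+o(1)}$, and conditionally on this event $K/m\to\theta$ in probability. The level assigned to this threshold by Eq. (24) is $\gamma=c^{-1+AI(\theta)+o(1)}$.

Given that this gate is open, its leading $\log_2(1/\gamma)+O(1)$ links are alive, and its other links are conditioned on an event of probability at least $1/2$. So, given both events, $aZ$ converges in probability to

$$z(\theta)=A(2\theta-1)+\frac{1-AI(\theta)}{\ln2}.$$

The variable $aZ$ is bounded and $la^2\to0$. By Eq. (22), moving to time $b+ax$ multiplies the probability of the two events by $e^{-z(\theta)x}+o(1)$.

The function $z$ is continuous, with $z(1/2)=1/\ln2<2$. Also $z(\theta_A)\ge\sqrt A$, because $I(\theta)\le(2\theta-1)^2$. Choose $\theta_i$ with $z(\theta_i)=z_i$, relabel them in increasing order, and set $k_i=\theta_im$. Each tail is negligible relative to the previous one, so Eq. (23) gives the required sum. ∎

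### F. Proof of proposition 5

(a) Let $d=\lfloor\sqrt{l/2}\rfloor$ and $r=\lceil L\rceil$. Taking $C_0$ large makes both $d$ and $r/d$ as large as we wish. A row has $d^2$ voters, of which $K$ are alive, and a line of $r$ further links. It works if the first $r-\lfloor K/d\rfloor$ links of the line are alive. This rule is monotone, and

$$H(s)=rs-\ln\mathbf E_s\big[e^{s\lfloor K/d\rfloor}\big],\qquad(r-d)s\le H(s)\le rs.\tag{25}$$

*Step 1: the hazard rate.* Let $\mathcal N$ be standard Normal, put $\tau_s^2=e^{-s}(1-e^{-s})$, and define

$$\Gamma(s,z)=\mathbf E\big[e^{s\lfloor z+\tau_s\mathcal N\rfloor}\big],\qquad\Phi(s,z)=-e^{-2s}\,\partial_z^2\ln\Gamma(s,z).$$

The function $\Phi$ is continuous, and has period $1$ in $z$. We claim that as $d\to\infty$, uniformly in $r$ and in $1\le s\le2$,

$$H'(s)=r+O(d),\qquad H''(s)=d^2\big[\Phi(s,de^{-s})+o(1)\big].\tag{26}$$

The function $H(s)-rs$ does not depend on $r$. By compactness it suffices to consider sequences $s_d\to s$ such that, with $p=e^{-s_d}$ and $j=\lfloor dp\rfloor$, we have $dp-j\to z$. Set

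$$W_d(y)=\mathbf E_{s_d+y/d}\big[e^{(s_d+y/d)(\lfloor K/d\rfloor-j)}\big],$$

which extends to an entire function of $y$. For bounded complex $y$, the ratio of the binomial weights at $s_d+y/d$ and at $s_d$ is

$$\exp\Big[-\frac{y\,(K-d^2p)}{(1-p)d}+O(1)\Big].$$

Also $|\lfloor K/d\rfloor-j|\le|K-d^2p|/d+1$. By Hoeffding's inequality, each exponential moment of $|K-d^2p|/d$ is bounded in $d$. So the functions $W_d$ are locally uniformly bounded.

For real $y$, the central limit theorem and the same moment bounds give $W_d(y)\to\Gamma(s,z-ye^{-s})$. By Vitali's theorem the derivatives at $y=0$ converge too. Since $H(s_d+y/d)=(r-j)(s_d+y/d)-\ln W_d(y)$, Eq. (26) follows.

*Step 2: it oscillates.* If $\Phi(s,\cdot)$ vanished identically, the periodic function $e^{-sz}\Gamma(s,z)$ would be constant. But its first Fourier coefficient is

$$\frac{1-e^{-s}}{s+2\pi i}\,\exp\big[\tfrac12\tau_s^2(s+2\pi i)^2\big]\ne0.$$

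So there are absolute constants $z_0$ and $0<\delta<1/20$ such that $|\Phi(s,z)|\ge2\delta$ whenever $|s-3/2|\le2\delta$ and $z$ is within $2\delta$ of $z_0$ modulo $1$.

Let $\mathcal E$ be the set of $s$ with $|s-3/2|\le\delta$ and with $de^{-s}$ within $\delta$ of $z_0$ modulo $1$. It contains of order $d$ disjoint intervals, each of length of order $1/d$.

For large $C_0$, Eq. (26) gives $r/2\le H'\le2r$ on $[1,2]$. The images of these intervals under $H$ then have length at least $2$ each, and total length of order $L$. By Eq. (25) they lie in $[L,2L]$. Hence the integers $c$ with $s_c\in\mathcal E$ carry a total weight $\sum1/c$ of at least a constant times $L$.

*Step 3: no Gumbel law fits.* Fix such a $c$, and let $u=\ln c$. For $|x|\le1$ we have $|Q(u+x)-s_c|\le2/r$, and we may assume $2d/r\le\delta$. So on $[u-1,u+1]$ the function $(\ln Q')'=-H''/H'^2$ has modulus at least $\beta=\delta d^2/(4r^2)$, and hence has a constant sign. Therefore

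$$\left|\ln\frac{Q(u+1)-Q(u)}{Q(u)-Q(u-1)}\right|\ge\beta.\tag{27}$$

On the other hand, $\Pr[S(\wedge_{\max})\le Q(u+x)]=\exp(-e^{-x})+O(1/c)$ for $x=-1,0,1$. Suppose that $S(\wedge_{\max})$ is at Kolmogorov distance $\Delta$ from $b+a\mathcal G$. If $\Delta+1/c$ is below a small absolute constant, then $[Q(u+x)-b]/a=x+O(\Delta+1/c)$ at these three points. The left side of Eq. (27) is then $O(\Delta+1/c)$.

As $\beta\le1$, in every case $\Delta+1/c$ is at least a constant times $\beta$. Now $\beta$ is of order $l/L^2$, and $1/c\le e^{-L}$ is negligible in comparison. So $D_*(c)$ is at least a constant times $l/L^2$. Summing with the weights of step 2 proves Eq. (10).

(b) Fix an integer $k\ge1$, and let $n\to\infty$. A row has two disjoint branches, and works if either does. One branch is a chain of $kn$ links. The other is a series of $(k+1)n$ parallel pairs. Thus $l=(3k+2)n$. With $p=e^{-s}$, the branches survive with probabilities $p^{kn}$ and $p^{kn}\varphi(p)^n$, where $\varphi(p)=p(2-p)^{k+1}$.

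The function $\varphi$ increases from $0$ on $[0,2/(k+2)]$, and then decreases to $\varphi(1)=1$. So there is $p_k<2/(k+2)$ with $\varphi(p_k)=1$ and $\varphi'(p_k)>0$. For $c=\lceil p_k^{-kn}\rceil$,

$$c\,h(-\ln p_k+x/n)\to e^{-kx}+e^{-k'x},\qquad k'=k+p_k\varphi'(p_k)>k.$$

The logarithm of this limit is not affine, so the limit-law is not Gumbel. Finally, $\ln c/l\ge\frac15\ln\frac{k+2}2$, which exceeds $A$ for large $k$. ∎

### G. Proof of proposition 6

Put $B=\sqrt l/\sigma$. Let $\phi$ be the density of the Normal noise vector, and regard Eq. (1) as a function $\wedge(x)$ of the row $x$. Since $\wedge(x+t\mathbf 1)=\wedge(x)+t$,

$$h(t)=e^{-B^2t^2/2}\;\mathbf E\int_{\wedge(x)>0}\phi(x-Y)\exp\Big[-\frac t{\sigma^2}\sum_j(x_j-Y_j)\Big]dx.$$

The second factor is an everywhere finite Laplace transform, so it is smooth and log-convex. Hence $H''\le B^2$. The inequality $0\le H(t-y)\le H(t)-yH'(t)+B^2y^2/2$, valid for all $y$, then gives $H'^2\le2B^2H$.

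We also have $H'>0$. To see this, fix a minimal path and a link $j$ in it. The row fails at time $x_j$ whenever the other links of that path fail later and all the remaining links fail earlier. As the row has a positive continuous density, its failure time has a positive density. So proposition 8 applies.

Let $v=1/Q'$, $\tilde v=\max\{v,B\}$ and $\Delta=Q(3L)-Q(L/2)$. Where $v>B$,

$$(\ln v)'\le B^2/v^2\le B/v=BQ'.$$

So the upward variation of $\ln\tilde v$ on $[L/2,3L]$ is at most $B\Delta$. Since $\tilde v\ge B$ and $\tilde v(L/2)\le B\sqrt L$, its total variation is at most $2B\Delta+\frac12\ln L$. Thus the measure $\nu=|d\ln\tilde v|+B\,dQ$ on $[L/2,3L]$ has mass at most $3B\Delta+\frac12\ln L$.

Let $L\le u\le2L$ and $|x|\le u/2$. The interval $J=[u-|x|,u+\max\{|x|,1\}]$ lies in $[L/2,3L]$. We claim that

$$\min\{1,V(u,x)\}\le2\nu(J).\tag{28}$$

This is clear if $\nu(J)\ge1/2$. Otherwise $\int_JB/v<1/2$, and $J$ has length at least $1$, so $v>2B$ somewhere in $J$. Then $\tilde v>2Be^{-1/2}>B$ throughout $J$. Hence $\tilde v=v$ on $J$, and $V(u,x)\le\nu(J)$.

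The range $x>u/2$ contributes $O(c^{-1/4})$ to Eq. (16). Summing Eq. (16) with the weights $1/c$, and using Eqs. (28) and (17), gives a bound $C(1+\|\nu\|)$. This proves Eq. (11). ∎

### H. Proof of proposition 7

Transpose the matrix and change the signs of its entries. By Eq. (12), $-\vee_j=\max_{B\in\mathcal B}\min_{i\in B}(-T_{i,j})$ and $-\vee_{\min}=\max_j(-\vee_j)$. Also $\Pr(-T_{i,j}>-t)=F(t)^{\rho_i}$. This is the setting of section II, with $l$ rows of $c$ links, and with the clock reading $-\ln F(t)$ at time $-t$. Propositions 1–5 give all the claims. ∎

## Table 1

| Coupling | Attainable limit-laws | Gumbel guarantee for every architecture |
|---|---|---|
| $1\ll\ln c\ll\sqrt l$ | all non-degenerate laws | none |
| $\sqrt l\ll\ln c\ll l$ | Eq. (9) | almost all $c$ |
| $\ln c\asymp l$ | Eq. (9), with $x_0=-\infty$ and $\mu$ compactly supported | almost all $c$ |
| $\ln c\gg l$ | Gumbel only | all $c$ |

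**Table 1:** The regimes of propositions 2 and 4. The third row lists the laws attained over all geometric couplings together. For the Min-Max, interchange $c$ and $l$.
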